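\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}

\title[Grothendieck pairs and finite cotype]{On Grothendieck pairs and finite cotype:\\ a proof without the trichotomy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta, Misra and Ray proved that if $(\mathcal E,F)$ is a Grothendieck pair, then $F$ and $F^*$ have finite cotype. Their proof rests on the $\ell_1/\ell_2/\ell_\infty$ trichotomy theorem for finite-dimensional spaces. We give a short proof that uses neither this theorem nor the $MM^*$-estimate behind it. We show directly that every $n$-dimensional Banach space admits a contraction into its dual whose $1$-summing norm grows like a power of $n$. This is done by estimating one Gaussian average from below and from above, in the coordinates of an Auerbach basis.
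\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's inequality \cite{Gro} can be read as a statement about tensoring an operator with the identity of a Hilbert space. It says that every $A:\ell_\infty^m\to\ell_1^n$ satisfies
\[
\|A\otimes \operatorname{id}_{\ell_2}\|_{\ell_\infty^m\check\otimes\ell_2\to\ell_1^n\hat\otimes\ell_2}\leqslant K_G\|A\|,
\]
where $\check\otimes$ and $\hat\otimes$ are the injective and projective tensor products. Gupta, Misra and Ray \cite{GMR} asked which spaces can take the place of $\ell_\infty^n$ and $\ell_2$, and introduced the following notions. As in their paper, the scalars are real.

\begin{definition}
For Banach spaces $E$ and $F$ with $\dim E<\infty$, put
\[
K_G(E,F):=\sup\big\{\|A\otimes\operatorname{id}_F\|_{E\check\otimes F\to E^*\hat\otimes F}:\|A\|_{E\to E^*}\leqslant1\big\}.
\]
A sequence $\mathcal E=(E_n)_{n\geqslant1}$ with $\dim E_n=n$ forms a Grothendieck pair with $F$ if, for some $C>0$,
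\[
\|A\otimes\operatorname{id}_F\|_{E_m\check\otimes F\to E_n^*\hat\otimes F}\leqslant C\|A\|\qquad\text{for all } m,n \text{ and all } A:E_m\to E_n^*.
\]
\end{definition}

The purpose of this note is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{GMR}}]\label{main}
If $(\mathcal E,F)$ is a Grothendieck pair, then $F$ and $F^*$ both have finite cotype.
\end{theorem}

Together with the recent proof of the cotype--cotype conjecture \cite{OAI}, this theorem settles a conjecture of Pisier on Grothendieck pairs \cite[Conjecture 1.4]{GMR}.

The proof in \cite{GMR} starts from the Maurey--Pisier theorem, which reduces the problem to the case where $F$ contains $\ell_\infty^k$'s uniformly. We start in the same way. The main step of \cite{GMR} is then an appeal to the trichotomy theorem of Aubrun, Lami, Palazuelos, Szarek and Winter \cite[Theorem 20]{ALPSW}. It factors a large $\ell_1^k$, $\ell_2^k$ or $\ell_\infty^k$ through $E_n$, and a tensor norm estimate is applied in each of the three cases. The trichotomy theorem builds on ideas of Pisier, Rudelson, Szarek and Tomczak-Jaegermann (see \cite{STJ}). It depends on the $MM^*$-estimate, and thereby on the theory of $K$-convexity.

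We replace this step by a direct estimate of the constant
\[
\lambda(E):=\sup\{\pi_1(A):\|A\|_{E\to E^*}\leqslant1\},
\]
where $\pi_1$ is the $1$-summing norm.

\begin{theorem}\label{growth}
There is a universal constant $c>0$ such that every $n$-dimensional Banach space $E$ satisfies $\lambda(E)\geqslant c\,n^{1/36}(\log 2n)^{-1/6}$.
\end{theorem}

Theorem \ref{main} follows, because $\lambda(E)\leqslant4K_G(E,F)$ whenever $F$ or $F^*$ fails to have finite cotype. To prove Theorem \ref{growth}, we take a standard Gaussian vector $g$ in the coordinates of an Auerbach basis of maximal determinant and show that
\begin{equation}\label{two}
\frac{c_0\,n}{\lambda(E)^2}\leqslant\E\|g\|_{E^*}\leqslant12\,\lambda(E)\,n^{11/12}\sqrt{\log 2n}.
\end{equation}
The lower bound comes from the determinant of a Gaussian matrix, and the upper bound from Parseval's identity on $\{-1,1\}^n$. The tools are Pietsch's domination theorem and the Sudakov--Fernique inequality. There are no cases to distinguish, and we need no $K$-convexity estimate, no Euclidean sections and no complemented subspaces of $E$. We have not tried to optimize the exponent, which plays no role in Theorem \ref{main}. For $F$ as above, the argument of \cite{GMR} gives the better rate $n^{1/8}$ for $K_G(E,F)$, up to logarithms.

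Several steps have antecedents. Gaussian tensors and Chevet's inequality are used to separate tensor norms in \cite{ALPSW} and \cite{GMR}. Lemma \ref{GT} is a one-space version of an implication in \cite[Proposition 4.1]{GMR}, which is credited there to Pisier and proved with Dvoretzky's theorem. The double factorization in Lemma \ref{det} is modelled on the same proposition. The proof of Lemma \ref{upper} combines two known ideas. One is to control higher Walsh coefficients by a Hilbert space estimate, as in Pisier's logarithmic bound for the $K$-convexity constant \cite{Pis}. The other is to pass to a random subfamily, as in Talagrand's proof \cite{Tal} of the Alon--Milman theorem \cite{AM}.

Section \ref{prel} fixes the notation and states the classical results that we use. The two halves of \eqref{two} are proved in Section \ref{lemmas}, and the two theorems are deduced in Section \ref{final}.

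\section{Preliminaries}\label{prel}

We write $(E)_1$ for the closed unit ball of $E$ and $\e_1,\dots,\e_n$ for the standard basis of $\R^n$. Throughout, $g$ is a vector in $\R^n$ and $G$ is an $n\times n$ matrix, each with independent $N(0,1)$ entries, and $\epsilon$ is uniformly distributed on $\{-1,1\}^n$.

\subsection{Tensor norms and summing operators}
For a finite family $(x_i)$ in $E$, set
\[
w(x_i):=\sup_{\xi\in(E^*)_1}\sum_i|\langle x_i,\xi\rangle|=\max_{\pm}\Big\|\sum_i\pm x_i\Big\|.
\]
The injective norm of $\sum_ix_i\otimes y_i\in E\otimes F$ is the supremum of $\sum_i\langle x_i,\xi\rangle\langle y_i,\eta\rangle$ over $\xi\in(E^*)_1$ and $\eta\in(F^*)_1$. Hence
\begin{equation}\label{inj}
\Big\|\sum_ix_i\otimes y_i\Big\|_\vee\leqslant\min\Big\{w(x_i)\max_i\|y_i\|,\ w(y_i)\max_i\|x_i\|\Big\}.
\end{equation}
The projective norm $\|z\|_\wedge$ is the infimum of $\sum_i\|x_i\|\|y_i\|$ over all representations $z=\sum_ix_i\otimes y_i$. It follows from the definitions that $|\langle z,z'\rangle|\leqslant\|z\|_\wedge\|z'\|_\vee$ for $z\in E^*\otimes F$ and $z'\in E\otimes F^*$.

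The $1$-summing norm $\pi_1(T)$ of an operator $T:E\to Y$ is the least $C$ such that $\sum_i\|Tx_i\|\leqslant C\,w(x_i)$ for all finite families $(x_i)$.

\begin{theorem}[Pietsch, see {\cite[Theorem 2.12]{DJT}}]\label{pietsch}
Let $\dim E<\infty$ and $T:E\to Y$. There is a probability measure $\mu$ on $(E^*)_1$ such that $\|Tx\|\leqslant\pi_1(T)\int|\langle x,\xi\rangle|\,d\mu(\xi)$ for all $x\in E$.
\end{theorem}

We also need a special case of Chevet's inequality \cite[Theorem 3.20]{LT}: for every $u:E\to\ell_2^n$,
\begin{equation}\label{chevet}
\E\|u^*Gu\|_{E\to E^*}\leqslant3\|u\|\,\E\|u^*g\|_{E^*}.
\end{equation}
We recall its usual derivation. The Sudakov--Fernique inequality \cite[Section 3.3]{LT} says that if the $L_2$-increments of a centered Gaussian process $X$ are at most those of another such process $Y$, then $\E\sup X\leqslant\E\sup Y$. Let $g'$ be an independent copy of $g$, and for $s,t\in u((E)_1)$ put
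\[
X_{s,t}=\langle Gs,t\rangle,\qquad Y_{s,t}=\sqrt2\,\|u\|\big(\langle g,s\rangle+\langle g',t\rangle\big).
\]
The increments compare as required, since $\|s\otimes t-s'\otimes t'\|_2\leqslant\|u\|(\|s-s'\|_2+\|t-t'\|_2)$. This gives \eqref{chevet}, with the constant $2\sqrt2$.

\subsection{Cotype}
A Banach space $F$ has finite cotype if there are $2\leqslant q<\infty$ and $C>0$ such that $(\sum_i\|y_i\|^q)^{1/q}\leqslant C(\E\|\sum_i\epsilon_iy_i\|^2)^{1/2}$ for all finite families $(y_i)$ in $F$. We use this notion only through its standard characterization.

\begin{theorem}[Maurey--Pisier \cite{MP}, see {\cite[Chapter 14]{DJT}}]\label{MP}
If $F$ does not have finite cotype, then for every $k$ there are $y_1,\dots,y_k\in F$ such that
\[
\|t\|_\infty\leqslant\Big\|\sum_{i=1}^kt_iy_i\Big\|\leqslant2\|t\|_\infty,\qquad t\in\R^k.
\]
\end{theorem}

\section{Preparatory lemmas}\label{lemmas}

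In this section $E$ is an $n$-dimensional Banach space and $\lambda=\lambda(E)$. As in the proof of Auerbach's lemma, choose $n$ functionals in $(E^*)_1$ whose determinant, with respect to some fixed basis, has maximal modulus. Use them as coordinates on $E$. Then $E$ and $E^*$ are both identified with $\R^n$, the duality is the standard inner product, and the chosen functionals are $\e_1,\dots,\e_n$. By maximality,
\begin{equation}\label{maxdet}
|\det(\xi_1,\dots,\xi_n)|\leqslant1,\qquad\xi_1,\dots,\xi_n\in(E^*)_1.
\end{equation}
Taking all but one of the $\xi_j$ to be $\e_j$, we see that $(E^*)_1\subseteq[-1,1]^n$. Since also $\e_j\in(E^*)_1$,
\begin{equation}\label{auerbach}
\|x\|_\infty\leqslant\|x\|_E\leqslant\|x\|_1,\qquad x\in E.
\end{equation}

We first show that $\lambda$ also controls operators into Hilbert space.

\begin{lemma}\label{GT}
Every $u:E\to\ell_2^n$ satisfies $\pi_1(u)\leqslant3\lambda\|u\|$.
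\end{lemma}

\begin{proof}
For fixed $x$, the vector $Gux$ has the same distribution as $\|ux\|_2\,g$. So for any finite family $(x_i)$ in $E$, the definition of $\lambda$ and \eqref{chevet} give
\[
\sum_i\|ux_i\|_2\;\E\|u^*g\|_{E^*}=\E\sum_i\|u^*Gux_i\|_{E^*}\leqslant\lambda\,w(x_i)\,\E\|u^*Gu\|\leqslant3\lambda\|u\|\,w(x_i)\,\E\|u^*g\|_{E^*}.
\]
We may assume that $u\neq0$, and divide by $\E\|u^*g\|_{E^*}$.
\end{proof}

The next two lemmas prove the lower bound in \eqref{two}.

\begin{lemma}\label{det}
Every $A:E\to E^*$ satisfies $n!\,|\det A|\leqslant(3\lambda^2\|A\|)^n$.
\end{lemma}

\begin{proof}
We claim that for every injective $T:E\to Y$ there is an invertible matrix $Q$ with
\begin{equation}\label{factor}
\|TQ^{-1}\|_{\ell_2^n\to Y}\leqslant\pi_1(T),\qquad0<\det Q\leqslant(n!)^{-1/2}.
\end{equation}
Take $\mu$ from Theorem \ref{pietsch}, and let $Q$ be the positive square root of the matrix $\int\xi\xi^{\mathsf T}d\mu(\xi)$. By the Cauchy--Schwarz inequality, $\|Tx\|\leqslant\pi_1(T)\|Qx\|_2$. Thus $Q$ is invertible and the first estimate holds. Expanding the determinants and using \eqref{maxdet}, we get the second:
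\[
n!\,\det(Q^2)=\int\det(\xi_1,\dots,\xi_n)^2\,d\mu(\xi_1)\cdots d\mu(\xi_n)\leqslant1.
\]

We may assume that $A$ is invertible. Apply \eqref{factor} to $A$, and put $u=(AQ^{-1})^*:E\to\ell_2^n$. Then $\|u\|\leqslant\lambda\|A\|$, so $\pi_1(u)\leqslant3\lambda^2\|A\|$ by Lemma \ref{GT}. Now apply \eqref{factor} to $u$, and call the resulting matrix $R$. The operator $uR^{-1}$ on $\ell_2^n$ has norm at most $3\lambda^2\|A\|$, and therefore
\[
n!\,|\det A|\leqslant\frac{|\det A|}{\det Q\,\det R}=|\det(uR^{-1})|\leqslant(3\lambda^2\|A\|)^n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
There is a universal constant $c_0>0$ such that $\E\|g\|_{E^*}\geqslant c_0\,n/\lambda^2$.
\end{lemma}

\begin{proof}
By Gram--Schmidt orthogonalization of the columns, $(\det G)^2$ is a product of $n$ variables distributed as $g_1^2+\dots+g_j^2$, $1\leqslant j\leqslant n$. The logarithm is concave, so $\E\log(g_1^2+\dots+g_j^2)\geqslant\log j+\E\log g_1^2$. With $\kappa=\exp(\E\log|g_1|)>0$, Jensen's inequality now gives the familiar bound $\E|\det G|^{1/n}\geqslant\kappa\,(n!)^{1/(2n)}$.

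Apply Lemma \ref{det} to $A=G$. Then apply \eqref{chevet} to the identity map $E\to\ell_2^n$, whose norm is at most $\sqrt n$ by \eqref{auerbach}. Since $n!\geqslant(n/e)^n$, we obtain
\[
\kappa\,(n/e)^{3/2}\leqslant\E\,\big(n!\,|\det G|\big)^{1/n}\leqslant3\lambda^2\,\E\|G\|_{E\to E^*}\leqslant9\lambda^2\sqrt n\;\E\|g\|_{E^*}.\qedhere
\]
\end{proof}

We turn to the upper bound. The point is that an odd function from $\{-1,1\}^n$ to $(E)_1$ becomes linear, up to a bounded error, once we average out all but a few randomly chosen variables.

\begin{lemma}\label{upper}
We have $\E\|g\|_{E^*}\leqslant12\,\lambda\,n^{11/12}\sqrt{\log2n}$.
\end{lemma}

\begin{proof}
Choose $f:\{-1,1\}^n\to(E)_1$ with $\langle f(\epsilon),\epsilon\rangle=\|\epsilon\|_{E^*}$ and $f(-\epsilon)=-f(\epsilon)$. Write its Walsh expansion as
\[
f(\epsilon)=\sum_{S\subseteq\{1,\dots,n\}}\epsilon_S\,x_S,\qquad\epsilon_S=\prod_{i\in S}\epsilon_i,\qquad x_S=\E[\epsilon_Sf(\epsilon)],
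\]
and abbreviate $x_{\{i\}}$ to $x_i$. Then
\begin{equation}\label{trace}
\sum_{i=1}^n\langle x_i,\e_i\rangle=\E\langle f(\epsilon),\epsilon\rangle=\E\|\epsilon\|_{E^*}.
\end{equation}
Let $I\subseteq\{1,\dots,n\}$. Averaging $f$ over the variables outside $I$ shows that $\sum_{S\subseteq I}\epsilon_Sx_S\in(E)_1$ for every $\epsilon$. As $f$ is odd, $x_S=0$ when $|S|$ is even. Hence
\[
w_I:=w\big((x_i)_{i\in I}\big)\leqslant1+\sum_{S\subseteq I,\ |S|\geqslant3}\|x_S\|_E.
\]

Now let $I$ be a uniformly random set of cardinality $k=\lfloor n^{1/6}\rfloor$. It contains a given set $S$ with probability at most $(k/n)^{|S|}$. By \eqref{auerbach}, each coordinate of $f$ is bounded by $1$, so Parseval's identity gives $\sum_S\langle x_S,\e_j\rangle^2\leqslant1$ for every $j$. Using $\|x_S\|_E\leqslant\|x_S\|_1$ and the Cauchy--Schwarz inequality, we get
\[
\E\,w_I-1\leqslant\sum_{j=1}^n\sum_{|S|\geqslant3}\Big(\frac kn\Big)^{|S|}|\langle x_S,\e_j\rangle|
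\leqslant n\bigg(\sum_{s\geqslant3}\frac{n^s}{s!}\Big(\frac kn\Big)^{2s}\bigg)^{1/2}
\leqslant n\Big(\frac{k^2}{n}\Big)^{3/2}\leqslant1.
\]

The projection $P_I:E\to\ell_2^n$ onto the coordinates in $I$ has norm at most $\sqrt k$, again by \eqref{auerbach}. Lemma \ref{GT} therefore yields
\[
\sum_{i\in I}\langle x_i,\e_i\rangle\leqslant\sum_{i\in I}\|P_Ix_i\|_2\leqslant3\lambda\sqrt k\,w_I.
\]
Averaging over $I$ and using \eqref{trace}, we find that $\frac kn\,\E\|\epsilon\|_{E^*}\leqslant6\lambda\sqrt k$.

It remains to pass from signs to Gaussians. The function $a\mapsto\E\|\sum_i\epsilon_ia_i\e_i\|_{E^*}$ is convex and equals $\E\|\epsilon\|_{E^*}$ at every vertex of $[-1,1]^n$. So it is at most $\|a\|_\infty\,\E\|\epsilon\|_{E^*}$ for all $a\in\R^n$. Taking $a=g$ and using the standard bound $\E\|g\|_\infty\leqslant\sqrt{2\log2n}$, we conclude that
\[
\E\|g\|_{E^*}\leqslant\sqrt{2\log2n}\;\frac{6\lambda n}{\sqrt k}.
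\]
The lemma follows, since $k\geqslant n^{1/6}/2$.
\end{proof}

\section{Growth of $K_G(E,F)$}\label{final}

\begin{proof}[Proof of Theorem \ref{growth}]
Lemmas \ref{lower} and \ref{upper} give \eqref{two}, and hence
\[
\lambda(E)^3\geqslant\frac{c_0\,n^{1/12}}{12\sqrt{\log2n}}.\qedhere
\]
\end{proof}

The following proposition transfers this growth to the Grothendieck constant.

\begin{proposition}\label{transfer}
If $F$ or $F^*$ does not have finite cotype, then $\lambda(E)\leqslant4K_G(E,F)$ for every finite-dimensional Banach space $E$.
\end{proposition}

\begin{proof}
Let $A:E\to E^*$ be a contraction and let $a_i,b_i\in E$ for $1\leqslant i\leqslant k$. Suppose that $y_i\in F$ and $y_i^*\in F^*$ satisfy $\langle y_i,y_j^*\rangle=\delta_{ij}$. Pairing $\sum_iAa_i\otimes y_i$ with $\sum_ib_i\otimes y_i^*$ gives
\begin{equation}\label{pair}
\sum_i\langle Aa_i,b_i\rangle\leqslant K_G(E,F)\,\Big\|\sum_ia_i\otimes y_i\Big\|_\vee\,\Big\|\sum_ib_i\otimes y_i^*\Big\|_\vee.
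\end{equation}

If $F$ does not have finite cotype, take $(y_i)$ from Theorem \ref{MP}, so that $w(y_i)\leqslant2$. The Hahn--Banach theorem provides biorthogonal functionals with $\|y_i^*\|\leqslant1$. By \eqref{inj}, the right side of \eqref{pair} is at most $2K_G(E,F)\,w(b_i)\max_i\|a_i\|$. The supremum over $a_i\in(E)_1$ gives $\pi_1(A^*)\leqslant2K_G(E,F)$. This suffices, since every contraction $E\to E^*$ is the adjoint of one.

If $F^*$ does not have finite cotype, take $(y_i^*)$ from Theorem \ref{MP} applied to $F^*$, so that $w(y_i^*)\leqslant2$. The convex set $D=\{(\langle y,y_i^*\rangle)_{i=1}^k:y\in(F)_1\}$ has support function $t\mapsto\|\sum_it_iy_i^*\|\geqslant\|t\|_\infty$. Its closure therefore contains $(\ell_1^k)_1$. A convex subset of $\R^k$ contains the interior of its closure, so $\e_i/2\in D$ for every $i$. Thus there are biorthogonal vectors with $\|y_i\|\leqslant2$. By \eqref{inj}, the right side of \eqref{pair} is at most $4K_G(E,F)\,w(a_i)\max_i\|b_i\|$. The supremum over $b_i\in(E)_1$ gives $\pi_1(A)\leqslant4K_G(E,F)$.
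\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\mathcal E,F)$ be a Grothendieck pair with constant $C$. Taking $m=n$ in the definition, we have $K_G(E_n,F)\leqslant C$ for all $n$. If $F$ or $F^*$ failed to have finite cotype, Proposition \ref{transfer} would give $\lambda(E_n)\leqslant4C$ for all $n$. This contradicts Theorem \ref{growth}.
\end{proof}

\end{document}
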